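# Root Finding Without Logarithmic Loss: One Procedure for Every Signal Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sequential estimation of the point $\theta$ at which a noisily observed function $f$ changes sign. When $|f(x)|\gtrsim|x-\theta|^\gamma$ with $\gamma$ unknown, Yu, Banerjee and Ritov obtain an error of order $(\log^3 n/n)^{1/(2\gamma)}$ under sub-Gaussian noise. We introduce retest bisection (RTB), which attains the minimax order $n^{-1/(2\gamma)}$ with no logarithmic factor and needs only bounded noise variance. Uniformly over time its error is of order $(\log\log n/n)^{1/(2\gamma)}$, and we show that this is also optimal. More generally, for an arbitrary monotone lower envelope of $|f|$, we determine the minimax sample complexity up to universal constants in the budget and the accuracy. RTB attains it without knowing the envelope, the budget or the confidence level. At a root with positive slope, least squares on the same observations is asymptotically efficient.

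## 1 Introduction

Robbins and Monro [15] asked how to locate the sign change $\theta$ of an unknown function $f$ from observations
$$Y_i=f(X_i)+\varepsilon_i,\qquad i\ge1,$$
where each design point $X_i$ may depend on the earlier data. We take the design points and $\theta$ in a known interval $\mathcal I=[0,R]$.

Stochastic approximation has to be tuned to the behavior of $f$ near $\theta$. Yu, Banerjee and Ritov [19] avoid this with sequential-test bisection (STB). Their main theorem assumes $|f(x)|\ge c_0|x-\theta|^\gamma$ near $\theta$ and sub-Gaussian errors of known scale. It shows that, with probability $1-\Delta$ and for all large $n$,
$$|\widehat\theta_n-\theta|\lesssim\Big\{\frac{\log^2 n\,(\log(1/\Delta)+\log n)}{n}\Big\}^{1/(2\gamma)}.\tag{1}$$
Three questions remain.

**Rate of convergence.** The lower bound in [19] is $n^{-1/(2\gamma)}$. Adaptation often has a logarithmic price, and the other adaptive methods reviewed in Section 2 also lose a logarithm or an iterated logarithm. Is any loss necessary?

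**Shape of the signal.** Powers and jumps are two special cases. What is the optimal error when $|f|$ has an arbitrary lower envelope, and can one procedure attain it for all envelopes?

**Noise and tuning.** Are light tails, a known noise scale and a prescribed confidence level needed?

| | Power $\gamma$, one budget $n$ | Power $\gamma$, all large $n$ at once | Jump |
|---|---|---|---|
| STB [19] | $(\log^3n/n)^{1/(2\gamma)}$ | $(\log^3n/n)^{1/(2\gamma)}$ | $e^{-\Omega(\sqrt{n/\log n})}$ |
| RTB | $n^{-1/(2\gamma)}$ | $(\log\log n/n)^{1/(2\gamma)}$ | $e^{-\Omega(n)}$ |
| Lower bound | $n^{-1/(2\gamma)}$ | $(\log\log n/n)^{1/(2\gamma)}$ | $e^{-O(n)}$ |

*Table 1. Order of the estimation error at a fixed confidence level.*

*Main contributions.* Let $m(s)$ be a nondecreasing lower bound on $|f|$ at distance $s$ from the root, and let $v^2$ bound the noise variance. Theorem 2 shows that, with probability $1-\delta$, the number of observations that RTB ever takes farther than $40r$ from $\theta$ is at most a universal constant times
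$$\sum_{k\ge0:\,2^kr\le R}\Big(1+\frac{v^2}{m(2^kr)^2}\Big)+\Big(1+\frac{v^2}{m(r)^2}\Big)\log\frac1\delta .$$
The median of the design points therefore achieves the rates in Table 1. Theorem 6 gives a matching lower bound for every $m$, and Theorem 7 shows that the iterated logarithm is necessary for time-uniform bounds. The noise scale can be estimated during the run (Remark 3). The same design also supports efficient estimation (Proposition 9).

*Organization.* Section 2 discusses earlier work and Section 3 defines RTB. Section 4 states the upper and lower bounds, and Section 5 treats efficiency. The proofs are in the Appendix.

### 1.1 Notations

The letters $c,C$ denote positive universal constants whose values may vary. Subscripts indicate any further dependence. We write $\Pi_J$ for projection onto an interval $J$. The history after $i$ observations is $\mathcal H_i$, and $X_i$ is $\mathcal H_{i-1}$-measurable.

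## 2 Related work

*Threshold learning.* Castro and Nowak [2] study binary responses with a known exponent. Ramdas and Singh [14], building on Juditsky and Nesterov [9], adapt to the exponent up to logarithmic factors. Yan, Chaudhuri and Javidi [18] sample at three quartiles, so that one point near the root cannot stall their sequential tests; see also [13]. Our overlapping intervals serve the same purpose. These adaptive procedures divide a prescribed error probability among the scales, which leaves a logarithm or an iterated logarithm in their guarantees.

*Noisy search.* Backtracking on a tree of intervals goes back to Feige, Raghavan, Peleg and Upfal [6]. When the signal gap is known, exponential convergence is classical [1], and optimal query bounds appear in [8, 10]. Frazier, Henderson and Waeber [7] combine probabilistic bisection with tests of power one and obtain rates arbitrarily close to $n^{-1/2}$.

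The closest algorithm to ours is the tree walk of Vakili, Salgia and Zhao [17]. It runs a new iterated-logarithm test at each move and converges geometrically in the number of moves, so exponential convergence at a jump is not by itself new. RTB differs in that each interval remembers its own sample size and is retested with a larger one whenever the search returns to it.

*Local minimax theory.* Zhu, Chatterjee, Duchi and Lafferty [20] characterize the difficulty of minimizing an individual convex function by a modulus of continuity. In one dimension they attain it up to logarithms. They ask whether the logarithms can be removed, and they suggest backtracking. Corollary 5 answers this when the minimizer is unique. Sharp one-dimensional results for a different oracle, which returns noisy objective values, are given in [3].

*Robust means.* Section 3.1 adapts the multiple-confidence median-of-means construction of Devroye, Lerasle, Lugosi and Oliveira [4], which is in the spirit of Lepski's method [12].

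## 3 Retest bisection

RTB keeps a stack of *nodes* $(x,h,b)$, each consisting of a center, a spacing and a sample size. It uses a nonnegative $\mathcal H_n$-measurable scale $\widehat v_n$. If a variance bound $v^2$ is known, take $\widehat v_n=v$. Fix $a=10^5$. The constants are chosen to keep the proofs short and are not meant for practical use.

**Algorithm 1 (RTB).** Start with the single *base node* $(R/2,R/4,4)$, and repeat the following *stage*.

1. Let $(x,h,b)$ be the top node and $\widehat v$ the current scale. For $j=-3,\dots,3$, take $b$ consecutive observations at $x+jh$ and compute the estimate $\widehat f_j$ of Section 3.1. If $x+jh<0$ or $x+jh>R$, take no observations there and set $\widehat f_j=-\infty$ or $+\infty$, respectively.
2. For $|j|\le2$, put $\widehat s_j=(-\widehat f_{j-1})\wedge\widehat f_{j+1}$, and let $\hat\jmath$ be the first maximizer. The stage *passes* if $\widehat s_{\hat\jmath}\ge72a\widehat v/\sqrt b$.
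3. Update the top node to $(x,h,4b)$.
4. If the stage passes, push the child $(x+\hat\jmath h,\ h/2,\ (b/4)\vee4)$. Otherwise pop the top node, unless it is the base node.

After any number $n$ of observations, output a median $\widehat\theta_n$ of $X_1,\dots,X_n$.

We call $b$ the *size* of the stage. Every node on the stack satisfies $x-2h\le R$ and $x+2h\ge0$, so at least one of its grid points lies in $\mathcal I$. A stage of size $b$ therefore uses between $b$ and $7b$ observations.

### 3.1 Within-stage estimate

Write $b=4^J$. For $0\le i\le J$, split the $b$ observations into $4^i$ consecutive groups of equal size, and let $M_i$ be a median of the group means. With $d_i=a\widehat v\,2^i/\sqrt b$, set
$$y_J=M_J,\qquad y_i=\Pi_{[y_{i+1}-3d_i,\ y_{i+1}+3d_i]}(M_i)\quad(i=J-1,\dots,0).$$
The estimate is $y_0$.

The *error* of a stage is $\max|\widehat f_j-f(x+jh)|$ over its grid points in $\mathcal I$. A stage is *calibrated* if $v\le\widehat v\le3v/2$. Put $\tau=12av$, so that the threshold of a calibrated stage lies between $6\tau/\sqrt b$ and $9\tau/\sqrt b$.

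**Lemma 1.** *Suppose that, for some $v>0$ and all $i$,*
$$\mathbb E(\varepsilon_i\mid\mathcal H_{i-1})=0,\qquad \mathbb E(\varepsilon_i^2\mid\mathcal H_{i-1})\le v^2.\tag{2}$$
*For $1\le q\le b$, the error of a calibrated stage of size $b$ exceeds $\tau\sqrt{q/b}$ with probability at most $e^{-8q}$, conditionally on the history before the stage. This holds for every $q\ge1$ if also*
$$\mathbb E(e^{\lambda\varepsilon_i}\mid\mathcal H_{i-1})\le e^{\lambda^2v^2/2},\qquad\lambda\in\mathbb R.\tag{3}$$

## 4 Convergence theory

A *profile* is a nondecreasing function $m:(0,\infty)\to(0,\infty)$. Let $\mathcal F(m)$ be the class of functions $f:\mathcal I\to\mathbb R$ for which some $\theta\in\mathcal I$ satisfies
$$\operatorname{sign}(x-\theta)f(x)\ge m(|x-\theta|),\qquad x\in\mathcal I\setminus\{\theta\}.$$

**Assumption 1.** The errors satisfy (2), and $f\in\mathcal F(m)$ for a profile $m$.

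This is implied by Assumption 1 of [19]. It requires no continuity, monotonicity or boundedness of $f$. For $0<r\le R$, define
$$w(r)=1+\frac{v^2}{m(r)^2},\qquad H(r)=\sum_{k\ge0:\,2^kr\le R}w(2^kr),\qquad N(r)=\#\{i\ge1:|X_i-\theta|>40r\}.$$
Let $T_0$ be the supremum of the even $n\ge0$ with $\widehat v_n\notin[v,3v/2]$, with $T_0=0$ if there are none. In particular, $T_0=0$ when $\widehat v_n=v$.

**Theorem 2.** *Under Assumption 1, for every $r\in(0,R]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$N(r)\le C\{H(r)+w(r)\log(1/\delta)+T_0\}.\tag{4}$$
*Moreover, $|\widehat\theta_n-\theta|\le40r$ for all $n>2N(r)$. Under (3), the coefficient $w(r)$ of $\log(1/\delta)$ may be replaced by $v^2/m(r)^2$.*

The proof rests on one observation. A node that passes on accurate data will also pass its retests on accurate data, because the threshold halves at each retest. Wasted work can therefore be charged to inaccurate stages of comparable size. Those stages make up only a small fraction of the total work, so no union bound over scales is needed.

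**Remark 3 (Unknown noise scale).** Suppose the errors are independent, each independent of the preceding history, with common variance $\sigma^2>0$. Since $X_{2i-1}=X_{2i}$, we may take $\widehat v_0=0$ and, for even $n\ge2$,
$$\widehat v_n=\frac54\Big\{\frac1n\sum_{i\le n/2}(Y_{2i}-Y_{2i-1})^2\Big\}^{1/2}.$$
The interval is then the only input, and Theorem 2 applies with $v=\sigma$. If the errors are identically distributed, then $T_0<\infty$ almost surely. If they are sub-Gaussian with unknown variance proxy $\kappa^2\sigma^2$, then (4) holds with $T_0$ replaced by $\kappa^4\log(2/\delta)$.

In the rest of this section we take $\widehat v_n=v$.

### 4.1 Power-type crossings

**Assumption 2.** For some $c_0,\gamma,m_0>0$, Assumption 1 holds with $m(s)=(c_0s^\gamma)\wedge m_0$.

The hypotheses of (1) imply Assumption 2, with $m_0$ the infimum of $|f|$ outside the neighborhood where the power bound holds. Put $w_0=1+v^2/m_0^2$ and
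$$\psi_n(L)=\Big\{\frac{Cv^2(L+1/\gamma)}{c_0^2\,n}\Big\}^{1/(2\gamma)}\vee Re^{-n/(Cw_0)}.$$

**Corollary 4.** *Under Assumption 2, the following hold for a sufficiently large universal $C$.*

*(a) Let $L=\log(e/\delta)$ and $n\ge Cw_0L$. With probability at least $1-\delta$,*
$$\sup_{k\ge n}|\widehat\theta_k-\theta|\le40\,\psi_n(L).$$

*(b) Let $L_n=\log(e/\Delta)+\log\log(en)$. With probability at least $1-\Delta$, simultaneously for all $n$ with $n\ge Cw_0L_n$,*
$$|\widehat\theta_n-\theta|\le40\,\psi_n(L_n).$$

*(c) For every $p>0$, $\mathbb E|\widehat\theta_n-\theta|^p=O(n^{-p/(2\gamma)})$, uniformly over $\mathcal F(m)$.*

Part (b) replaces the numerator in (1) by $\log(e/\Delta)+\log\log n$. Parts (a) and (c) show that adaptation to $\gamma$ has no cost in rate.

The next result concerns a single function. Let $\omega_f(\epsilon)=\sup\{|x-\theta|:|f(x)|<\epsilon\}$. When $f$ is the derivative of a convex objective, $\omega_f(v/\sqrt n)$ is the local minimax benchmark of [20], under the growth condition below.

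**Corollary 5.** *Under Assumption 1, suppose there are $\alpha,\epsilon_0>0$ such that $\omega_f(\epsilon_0)>0$ and $\omega_f(t\epsilon)\le t^\alpha\omega_f(\epsilon)$ whenever $t\ge1$ and $t\epsilon\le\epsilon_0$. Then, for all large $n$,*
$$\mathbb E|\widehat\theta_n-\theta|\le C_\alpha\,\omega_f(v/\sqrt n).$$

### 4.2 Minimax optimality

In this subsection the errors are independent $\mathcal N(0,v^2)$ variables. Competing procedures may be randomized and may know $m$, $v$, $r$ and $\delta$.

**Theorem 6.** *Let $m$ be any profile, $r\in(0,R]$ and $\delta\in(0,1/8]$. Suppose a procedure with $n$ observations satisfies $\mathbb P_f(|\widehat\theta-\theta|>r/16)\le\delta$ for every nondecreasing $f\in\mathcal F(m)$. Then*
$$n\ge c\Big\{H(r)+\frac{v^2}{m(r)^2}\log\frac1\delta\Big\}.$$

Theorems 2 and 6 combine into an oracle statement. Suppose some procedure designed for $\mathcal F(m)$ achieves accuracy $\epsilon$ with confidence $1-\delta\ge7/8$ from $n$ observations. Then RTB achieves accuracy $640\epsilon$ with the same confidence at all times after $Cn$.

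**Theorem 7.** *Let $m(s)=c_0s^\gamma$. For every sequential procedure with estimates $(\widehat\theta_n)_{n\ge1}$, there is a nondecreasing $f\in\mathcal F(m)$ such that, almost surely,*
$$\limsup_{n\to\infty}\Big(\frac{c_0^2\,n}{v^2\log\log n}\Big)^{1/(2\gamma)}|\widehat\theta_n-\theta|\ge4^{-1-1/(2\gamma)}.$$

Hence the iterated logarithm in Corollary 4(b) is necessary even when $\gamma$ is known. This is an analogue of Farrell's bound for sequential sign tests [5].

### 4.3 Discontinuous crossings

**Corollary 8.** *Suppose Assumption 1 holds with $m\equiv m_0$, and put $w_0=1+v^2/m_0^2$. With probability at least $1-\Delta$, simultaneously for all $n\ge1$,*
$$|\widehat\theta_n-\theta|\le\frac{110R}{\Delta}\,e^{-n/(Cw_0)}.$$

Here $H(r)\asymp w_0\log(eR/r)$, so Theorem 6 shows that the exponent is optimal up to a universal factor. Intermediate profiles need no new argument. For example, if $m(s)=\{\log(eR/s)\}^{-p}$ on $(0,R]$ with $p>0$, the optimal error at a fixed confidence level is $\exp\{-\Theta(n^{1/(2p+1)})\}$, and RTB attains it.

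## 5 Asymptotic normality and efficiency

The efficient estimator in [19] fits a line to all observations, in the tradition of Lai and Robbins [11]. It uses a separate sampling scheme, a quadratic remainder bound and more than two moments. The same fit works directly on the RTB design.

Let $\widehat\beta_n$ be the least-squares slope of the first $n$ observations. Put $\widetilde\theta_n=\bar X_n-\bar Y_n/\widehat\beta_n$, with any convention when this is undefined.

**Proposition 9.** *Suppose Assumption 1 holds, $T_0<\infty$ almost surely, and the errors are i.i.d. with variance $\sigma^2>0$. If $\theta\in(0,R)$, $f(\theta)=0$ and $f'(\theta)=\beta>0$, then $\widehat\beta_n\to\beta$ in probability and*
$$\sqrt n(\widetilde\theta_n-\theta)=-\frac1{\beta\sqrt n}\sum_{i=1}^n\varepsilon_i+o_P(1)\ \Rightarrow\ \mathcal N(0,\sigma^2/\beta^2).$$

The variance $\sigma^2/\beta^2$ is the efficiency bound established in [19].

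## 6 Concluding remarks

The sample complexity of noisy root finding is a sum of one cost per dyadic scale, plus a confidence term at the finest scale. Ignorance of the profile costs only universal constants.

We have not optimized those constants. RTB also does not report a confidence sequence, as STB does. Constructing one whose length is optimal for every profile is a natural next problem.

# Appendix

## A The main upper bound

### A.1 Proof of Lemma 1

Fix a grid point $x\in\mathcal I$ and a level $i$ with $g=4^i$ groups. By Chebyshev's inequality, a group mean differs from $f(x)$ by more than $d_i$ with probability at most $a^{-2}$, conditionally on the history before that group. If $|M_i-f(x)|>d_i$, at least half of the groups deviate in this way. Hence this event has probability at most $2^ga^{-g}$.

Let $q\in[1,b]$, and let $i_0$ be the least index with $4^{i_0}\ge q$. Outside an event of probability at most $2(2/a)^q$, we have $|M_i-f(x)|\le d_i$ for all $i\ge i_0$. Then $|M_i-M_{i+1}|\le3d_i$ for $i_0\le i<J$, so $y_{i_0}=M_{i_0}$. It follows that
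$$|y_0-f(x)|\le d_{i_0}+3\sum_{i<i_0}d_i\le4d_{i_0}\le\tau\sqrt{q/b}.$$
Over the seven points, the failure probability is at most $14(2/a)^q\le(28/a)^q\le e^{-8q}$.

Now assume (3) and let $q>b$. A group mean deviates by more than $\tau\sqrt{q/b}$ with conditional probability at most $2e^{-72a^2q/g}$. By the same counting, $M_i$ does so with probability at most $3^ge^{-36a^2q}$. The estimate $y_0$ lies in the convex hull of the $M_i$. Since $g\le q$ and $J+1\le q$, the total probability is at most $7q\,3^qe^{-36a^2q}\le e^{-8q}$. ∎

### A.2 Geometry and clean stages

Fix $r\in(0,R]$, and put $\mu=m(r)$ and $B=1600\tau^2/\mu^2$. Extend $f$ by $-\infty$ to the left of $\mathcal I$ and by $+\infty$ to the right. At a node, let $s_j$ be the value of $\widehat s_j$ computed from the true values of $f$.

Each push creates a new node, even if its center and spacing have occurred before. A node of depth $k$ has spacing $h_k=R2^{-k-2}$. The *reach* of a node is
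$$\varrho=|x-\theta|+4h.$$
A child has center within $2h$ of $x$ and spacing $h/2$, so its reach $\varrho'$ satisfies $\varrho/3\le\varrho'\le\varrho$. We call a node

- *far* if $\varrho>40r$;
- *good* if $|x-\theta|\le5h/2$, and *bad* otherwise;
- *tracked* if it is far, or is a good child of a far node.

The base node is good, and ancestors of far nodes are far. Every observation counted by $N(r)$ is taken at a far node.

Far nodes and their children have $\varrho>13r$. For any such node,
$$\text{good}\ \Longrightarrow\ h/2>r\ \text{ and }\ \max_js_j\ge m(h/2)\ge\mu,\tag{5}$$
$$\text{bad}\ \Longrightarrow\ |x-\theta|-2h>\varrho/13>r.\tag{6}$$
For (5), note that $\varrho\le13h/2$. Also, some $|j|\le2$ has $|x+jh-\theta|\le h/2$, so the two neighbors of this grid point lie on opposite sides of $\theta$, each at distance at least $h/2$. The first inequality in (6) is a rearrangement of $|x-\theta|>5h/2$.

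A stage of size $b$ at a tracked node is *clean* if it is calibrated and its error is at most
$$\eta(b)=\frac{\tau}{\sqrt{b\wedge B}}=\frac\tau{\sqrt b}\vee\frac\mu{40}.$$
Otherwise it is *faulty*. In a clean stage, either $|\widehat s_j-s_j|\le\eta(b)$ or both values are $-\infty$. Put
$$b_k^*=\frac{100\tau^2}{m\big(r\vee(h_k/4)\big)^2}\le\frac B{16}.$$

**Lemma 10.**

*(i) A clean stage at a far node does not push a bad child.*

*(ii) A clean stage at a good tracked node passes if $b\ge100\tau^2/m(h/2)^2$. In particular, it passes if $b\ge B/16$.*

*(iii) Suppose two successive stages of a tracked node are clean and have sizes $b$ and $4b\le B$. If the first passes, so does the second.*

*(iv) Suppose a stage of size $b\ge4b_k^*$ at a far node of depth $k$ pushes a child that is later popped. Then this stage or the last stage of the child is faulty. Both have size at least $b/4$.*

*Proof.* (i) The score $s_j$ of a child $(x',h')$ is computed at $x'\pm2h'$. If the child is bad, (6) puts both points on the same side of $\theta$, at distance more than $r$. Thus $s_j\le-\mu$ and $\widehat s_j\le-\mu+\eta(b)<6\tau/\sqrt b$.

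(ii) Put $s_*=m(h/2)\ge\mu$. Both $\tau/\sqrt b$ and $\eta(b)$ are at most $s_*/10$. By (5), $\max_j\widehat s_j\ge9s_*/10\ge9\tau/\sqrt b$.

(iii) The first stage gives $\max_js_j\ge5\tau/\sqrt b=10\tau/\sqrt{4b}$. In the second stage, therefore, $\max_j\widehat s_j\ge9\tau/\sqrt{4b}$.

(iv) If the child is bad, apply (i). Otherwise the child is tracked and has spacing $h_k/2$, and (5) gives $h_k/4>r$. Its last stage does not pass and has size at least $b/4\ge b_k^*$. By (ii), that stage is faulty. ∎

### A.3 A pathwise bound on the work

Let $W_t$ be the total size of the stages $1,\dots,t$ that take place at tracked nodes. Let $F_t$ be the total size of the faulty stages among them.

**Lemma 11.** *If stage $t$ takes place at a far node, then $W_t\le CH(r)+448F_t$.*

*Proof.* Only stages up to $t$ are considered. Let $u_0,\dots,u_d$ be the stack at the start of stage $t$. These nodes are all far. Every other node that has had a stage has already been popped; call the tracked ones *closed*.

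Let $p(u_k)$ be the size of the latest stage of $u_k$. For a closed node $u$, let $p(u)$ be the size of its last passing stage, or $0$ if it has none. Let $P$ be the sum of $p(u)$ over the stack and the closed nodes.

Successive sizes at a node grow by a factor of four. Hence the stages at a node with $p(u)>0$ have total size at most $(4+\frac43)p(u)$.

A closed node with $p=0$ has a single stage, which is no larger than the passing stage that pushed it. The parent of a closed node is far, and the passing stages of a far node $u$ have total size at most $\frac43p(u)$. Therefore
$$W_t\le7P.\tag{7}$$

Call a node $u$ *charged* if there is a faulty stage of size at least $p(u)/16$ that takes place at $u$, takes place at a child of $u$, or pushes $u$. A given stage can serve in this way for at most three nodes. So the charged nodes contribute at most $48F_t$ to $P$. We now identify the uncharged nodes.

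*Closed nodes.* Let $p(u)=b>0$. The last two stages of $u$ are a pass of size $b$ and a failure of size $4b$.

- If $4b\le B$, one of these stages is faulty by Lemma 10(iii).
- If $4b>B$ and $u$ is good, the last stage is faulty by (ii).
- If $4b>B$ and $u$ is bad, then $u$ is far and $b>B/4\ge4b_k^*$, where $k$ is its depth. The child pushed by the last pass has been popped, so (iv) applies.

Thus every closed node with $p(u)>0$ is charged.

*Deep nodes of the stack.* Let $K=\min\{k\ge0:h_k\le4r\}$. By (5), a far node of depth at least $K$ has only bad children. By (i), all its passing stages are faulty.

Let $k>K$. If $u_k$ has had one stage, the stage that pushed it is faulty and has size at least $p(u_k)$. Otherwise the preceding stage of $u_k$ passed, so it is faulty, and it has size $p(u_k)/4$. In both cases $u_k$ is charged.

*Shallow nodes of the stack.* Let $k\le K$. If $u_k$ has had one stage, then $p(u_k)\le4+p(u_{k-1})/4$, with the convention $p(u_{-1})=0$.

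Suppose instead that $u_k$ has had several stages and $p(u_k)\ge16b_k^*$. Its preceding stage has size $p(u_k)/4\ge4b_k^*$. If that stage passed, the child it pushed has been popped, and $u_k$ is charged by (iv). If it did not pass, then $u_k$ is the base node. This node is good and $h_0/2\ge r\vee(h_0/4)$ by (5), so $u_k$ is charged by (ii).

Consequently, every uncharged node with $p>0$ is some $u_k$ with $k\le K$ and
$$p(u_k)\le4+16b_k^*+p(u_{k-1})/4.$$
Summing over all nodes gives
$$P\le48F_t+\sum_{k=0}^K(4+16b_k^*)+\frac P4.\tag{8}$$
For $0\le i<K$ we have $2^ir<h_{K-1-i}/4\le R$. Since $w$ is nonincreasing,
$$\sum_{k=0}^K(4+16b_k^*)\le C\sum_{k=0}^Kw\big(r\vee(h_k/4)\big)\le C\{w(r)+H(r)\}\le2CH(r).$$
Now (8) gives $P\le64F_t+CH(r)$, and (7) completes the proof. ∎

### A.4 Proof of Theorem 2

Put $\bar B=B\vee1$ in general, and $\bar B=B$ under (3). Let $F_t'$ be the contribution of the calibrated stages to $F_t$.

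The size of a stage, whether its node is tracked and whether it is calibrated are all determined before the stage starts. Consider a calibrated stage of size $b$ at a tracked node, and let $\chi$ be the indicator that it is faulty. Put $y=b/\bar B$ and $q=1\vee y$. Then $\eta(b)\ge\tau\sqrt{q/b}$, and $q\le b$ whenever $\bar B\ge1$. Lemma 1 gives
$$\mathbb E(e^{y\chi}\mid\text{past})\le1+ye^ye^{-8q}\le1+ye^{-7}\le e^{y/1000}.$$
Hence $\exp\{(F_t'-W_t/1000)/\bar B\}$ is a nonnegative supermartingale starting at one. By Ville's inequality, with probability at least $1-\delta$,
$$F_t'\le W_t/1000+\bar B\log(1/\delta)\qquad\text{for all }t.\tag{9}$$

We may assume $T_0<\infty$. The last uncalibrated stage, if there is one, starts after at most $T_0$ observations, so the stages before it have total size at most $T_0$. Its own size is $4$ or at most four times an earlier size. Thus $F_t\le F_t'+5T_0+4$.

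On the event (9), Lemma 11 shows that every stage $t$ at a far node satisfies
$$(1-0.448)\,W_t\le CH(r)+448\{\bar B\log(1/\delta)+5T_0+4\}.\tag{10}$$
The count $N(r)$ is at most seven times the supremum of $W_t$ over these stages, and is zero if there are none. Since $H(r)\ge1$, $B=Cv^2/m(r)^2$ and $B\vee1\le Cw(r)$, both versions of (4) follow.

Finally, if $n>2N(r)$, more than half of $X_1,\dots,X_n$ lie within $40r$ of $\theta$. So does every median. ∎

### A.5 Proof of Remark 3

Put $Z_i=(\varepsilon_{2i}-\varepsilon_{2i-1})^2/(2\sigma^2)-1$. These variables are independent and centered. For $k\ge1$, the event $\widehat v_{2k}\notin[\sigma,3\sigma/2]$ implies $|\sum_{i\le k}Z_i|>k/3$. In the i.i.d. case, the strong law gives $T_0<\infty$.

In the sub-Gaussian case, $Z_i$ has sub-exponential norm at most $C\kappa^2$. So $\mathbb Ee^{\pm\lambda Z_i}\le e^{\lambda/6}$ for $\lambda=c/\kappa^4$. Applying Ville's inequality to $\exp\{\pm\lambda\sum_{i\le k}Z_i-\lambda k/6\}$ gives $\mathbb P(T_0\ge t)\le2e^{-\lambda t/12}$ for $t>0$. Combine this with Theorem 2 at level $\delta/2$. ∎

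## B Rates of convergence

*Proof of Corollary 4.* We have $w(s)\le w_0+v^2c_0^{-2}s^{-2\gamma}$ and $\sum_{k\ge0}4^{-\gamma k}\le1+1/\gamma$. With $L=\log(e/\delta)$, it follows that
$$H(r)+w(r)\log(1/\delta)\le w_0L+w_0\log_2\frac Rr+\frac{v^2(L+1/\gamma)}{c_0^2r^{2\gamma}}.$$
Take $r=\psi_n(L)$. There is nothing to prove if $r>R$. Otherwise each term on the right is at most $2n/C$, where $C$ is the constant of the corollary. For $C$ large, Theorem 2 gives $N(r)<n/2$ with probability at least $1-\delta$. This proves (a).

For (b), apply (a) at the budgets $2^j$, $j\ge0$, with $\delta_j=\Delta/\{(j+1)(j+2)\}$. These probabilities sum to $\Delta$. For $2^j\le n<2^{j+1}$ we have $\log(e/\delta_j)\le3L_n$, so it suffices to multiply $C$ by six.

For (c), integrate the tail bound (a) over $1\le L\le n/(Cw_0)$. The remaining event has exponentially small probability, and on it the error is at most $R$. ∎

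*Proof of Corollary 5.* Let $\epsilon=v/\sqrt n\le\epsilon_0$ and $\omega=\omega_f(\epsilon)$. The growth condition gives $\omega\ge(\epsilon/\epsilon_0)^\alpha\omega_f(\epsilon_0)$, so $\omega$ is positive and decays at most polynomially in $n$.

Let $s=|x-\theta|>\omega$. If $t\ge1$, $t\epsilon\le\epsilon_0$ and $t^\alpha\omega<s$, then $\omega_f(t\epsilon)<s$, and hence $|f(x)|\ge t\epsilon$. Thus
$$|f(x)|\ge\big\{\epsilon(s/\omega)^{1/\alpha}\big\}\wedge\epsilon_0 .$$
So $f$ has a profile that dominates the one in Assumption 2 on $(\omega,R]$, with $\gamma=1/\alpha$, $c_0=\epsilon\omega^{-\gamma}$ and $m_0=\epsilon_0$. For these values,
$$\psi_n(L)=\{C(L+\alpha)\}^{\alpha/2}\omega\ \vee\ Re^{-n/(Cw_0)}>\omega.$$
The quantities $H(r)$ and $w(r)$ involve the profile only on $[r,R]$, so the proof of Corollary 4(a) applies. Integrating the tail gives $C_\alpha\omega$ plus an exponentially small term, which is $o(\omega)$. ∎

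*Proof of Corollary 8.* Apply Theorem 2 with $r=Re^{-j}$ and $\delta=\Delta2^{-j}$ for every $j\ge1$. With probability at least $1-\Delta$,
$$2N(Re^{-j})\le Cw_0\{j+\log(1/\Delta)\}\qquad\text{for all }j\ge1.$$
Given $n$, let $j$ be the largest integer for which the right side is less than $n$. The error is at most $40Re^{-j}$, a bound that is trivial if $j\le0$. Since $j\ge n/(Cw_0)-\log(1/\Delta)-1$ and $40e<110$, the claim follows. ∎

## C Lower bounds

Both proofs use the same family of functions. For $z\in\{0,1\}^{\mathbb N}$, let $I_0(z)=\mathcal I$. Let $I_{k+1}(z)$ be the leftmost closed quarter of $I_k(z)$ if $z_{k+1}=0$, and the rightmost one if $z_{k+1}=1$. These intervals have lengths $\ell_k=R4^{-k}$ and shrink to a point $\theta_z$. With $\mu_k=m(\ell_k)$, define
$$f_z(x)=\operatorname{sign}(x-\theta_z)\,\mu_k\quad\text{on }I_k(z)\setminus I_{k+1}(z),\qquad f_z(\theta_z)=0.$$
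Each $f_z$ is nondecreasing and belongs to $\mathcal F(m)$. Write $\mathbb P_z$ for the law under $f_z$. Write $\bar{\mathbb P}$ for the joint law when the bits of $z$ are independent and uniform.

Given $k$, let $z'$ be $z$ with bit $k+1$ flipped. Then $|\theta_z-\theta_{z'}|\ge\ell_k/2$. The functions $f_z$ and $f_{z'}$ agree outside $I_k(z)$ and differ by at most $2\mu_k$ inside it. In the chain rule for Kullback–Leibler divergence, a response in $I_k(z)$ therefore contributes at most $2\mu_k^2/v^2$, and other responses contribute nothing.

We use two standard inequalities [16, Lemmas 2.5 and 2.6]. The measure $P\wedge Q$ has mass at least $1-\sqrt{\mathrm{KL}(P,Q)/2}$, and also at least $\frac12e^{-\mathrm{KL}(P,Q)}$.

*Proof of Theorem 6.* Fix $k$ with $\ell_k>r/4$. No estimate is within $r/16$ of both $\theta_z$ and $\theta_{z'}$. Let $N_k$ count the design points in $I_k\setminus I_{k+1}$, where the intervals are those of the true sequence. Put
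$$q=1+\Big\lfloor\frac{v^2}{16\mu_k^2}\Big\rfloor\ge\frac{w(\ell_k)}{17}.$$

Cut the transcript just after the $q$th design point in $I_k(z)$ is chosen, before its response is seen. If this never happens, keep the whole transcript, including $\widehat\theta$. The laws of the resulting record under $z$ and $z'$ have divergence at most $2(q-1)\mu_k^2/v^2\le1/8$. Their minimum $\nu$ therefore has mass at least $3/4$.

Every uncut transcript gives an inaccurate estimate under $z$ or under $z'$. Hence the uncut transcripts have $\nu$-mass at most $2\delta\le1/4$, and the cut ones have $\nu$-mass at least $1/2$.

In a cut transcript, each of the $q$ points in $I_k(z)$ lies outside at least one of the disjoint intervals $I_{k+1}(z)$ and $I_{k+1}(z')$. It follows that
$$\mathbb E_zN_k+\mathbb E_{z'}N_k\ge q/2.$$
Averaging over $z$ gives $\bar{\mathbb E}N_k\ge w(\ell_k)/68$. The sets $I_k\setminus I_{k+1}$ are disjoint, so
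$$n\ge\frac1{68}\sum_{k:\,\ell_k>r/4}w(\ell_k)\ge\frac{H(r)}{136}.$$
For the last step, match each scale $2^jr\le R$ with the index $k$ satisfying $\ell_k\le2^jr<4\ell_k$. Then $\ell_k>r/4$ and $w(\ell_k)\ge w(2^jr)$, and each $k$ is used at most twice.

For the confidence term, take $k$ with $r/4<\ell_k\le r$. The full transcripts under $z$ and $z'$ have divergence at most $2nm(r)^2/v^2$. Thus $2\delta\ge\frac12\exp\{-2nm(r)^2/v^2\}$. Since $\delta\le1/8$, this gives $n\ge v^2\log(1/\delta)/\{6m(r)^2\}$. ∎

*Proof of Theorem 7.* For $k\ge1$, put $n_k=\lfloor v^2\log k/(4\mu_k^2)\rfloor$. This sequence is nondecreasing and tends to infinity. Let $\widehat z_{k+1}$ be bit $k+1$ of the leftmost point of the compact set $\{\theta_z\}$ nearest to $\widehat\theta_{n_k}$. If $\widehat z_{k+1}\ne z_{k+1}$, that point is at least $\ell_k/2$ from $\theta_z$, so
$$|\widehat\theta_{n_k}-\theta_z|\ge\ell_k/4.\tag{11}$$

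Fix $k_0$ with $n_{k_0}\ge1$. For $k\ge k_0$, let $G_k(z)$ be the event that $\widehat z_{j+1}=z_{j+1}$ for all $k_0\le j\le k$. Let $D_k(z)$ be the event that the first mismatch with $j\ge k_0$ occurs at $j=k$. Both events are determined by time $n_k$, and $G_k(z)=D_k(z')$.

By successive conditioning, the likelihood ratio $d\mathbb P_z/d\mathbb P_{z'}$ at time $n_k$ has second moment at most $\exp(4n_k\mu_k^2/v^2)\le k$ under $\mathbb P_{z'}$. The Cauchy–Schwarz inequality gives
$$\mathbb P_z\big(G_k(z)\big)^2\le k\,\mathbb P_{z'}\big(D_k(z')\big).$$
Average over $z$ and apply Jensen's inequality. With $G=\bigcap_kG_k$, we obtain $\bar{\mathbb P}(D_k)\ge\bar{\mathbb P}(G)^2/k$. The events $D_k$ are disjoint and the harmonic series diverges, so $\bar{\mathbb P}(G)=0$.

This holds for every large $k_0$. Hence (11) occurs infinitely often $\bar{\mathbb P}$-almost surely. By Fubini's theorem, it does so $\mathbb P_z$-almost surely for almost every $z$. Finally, $\log\log n_k\sim\log k$, so
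$$\ell_k\sim\Big(\frac{v^2\log\log n_k}{4c_0^2\,n_k}\Big)^{1/(2\gamma)}.$$
Substituting in (11) completes the proof. ∎

## D Proof of Proposition 9

Put $U_i=X_i-\theta$ and $A_n=\sum_{i\le n}U_i^2$.

*The design concentrates.* The positive derivative and Assumption 1 show that $f$ has a profile $s\mapsto c_fs$. Integrating the tail in Theorem 2 gives $\mathbb E(N(r)-CT_0)_+\le C_{f,v}\,r^{-2}$ for $r\le R$. Hence, for large $n$,
$$\sum_{i\le n}|U_i|\le40\Big\{\sqrt n+\int_{n^{-1/2}}^RN(r)\,dr\Big\}=O_P(\sqrt n).\tag{12}$$
By (10), for each $r$ there are almost surely only finitely many stages at far nodes. So the reach of the current node tends to zero, and $U_i\to0$, almost surely. In particular, all sufficiently late stages are calibrated, take place away from the base node, and have all seven grid points in $\mathcal I$.

*The information diverges.* On the event $\{\sup_nA_n<\infty\}$, we have $b\max_jf(x+jh)^2\to0$ along the stages, because $|f(x)|\le2\beta|x-\theta|$ near $\theta$. On this event, every late passing stage has error greater than $\tau/\sqrt b$. By Lemma 1 with $q=1$ and the strong law for bounded martingale differences, calibrated stages with such an error have upper density at most $e^{-8}$ almost surely.

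On the other hand, every late stage that does not pass pops a node, and pops never outnumber pushes. Passing stages therefore have lower density at least $1/2$. This contradiction shows that $A_n\to\infty$ almost surely.

*Expansion.* Write $f(X_i)=\beta U_i+\rho_i$. Since $U_i\to0$, we have $\rho_i=o(|U_i|)$ almost surely. Thus $\sum_{i\le n}U_i\rho_i=o(A_n)$, and (12) gives $\sum_{i\le n}|\rho_i|=o_P(\sqrt n)$ and $\bar U_n=O_P(n^{-1/2})$. The martingale strong law gives $\sum_{i\le n}U_i\varepsilon_i=o(A_n)$ almost surely. Therefore
$$\widehat\beta_n-\beta=\frac{\sum_{i\le n}(U_i-\bar U_n)(\rho_i+\varepsilon_i)}{A_n-n\bar U_n^2}=\frac{o(A_n)+O_P(1)}{A_n-O_P(1)}=o_P(1).$$
Finally,
$$\sqrt n(\widetilde\theta_n-\theta)=\frac{(\widehat\beta_n-\beta)\sqrt n\,\bar U_n-\sqrt n\,\bar\rho_n-\sqrt n\,\bar\varepsilon_n}{\widehat\beta_n}.$$
The first two terms of the numerator are $o_P(1)$, and the central limit theorem applies to the third. ∎
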